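\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Fred}{\mathrm{Fred}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Elliptic operators, classifying spaces and Poincar\'e duality on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Abstract: Lescure identified the Poincar\'e duality of a conical pseudomanifold with a noncommutative symbol map, and this was later extended to stratified spaces. We treat every Lie manifold with amenable groupoid. Its fully elliptic operators are classified by the $K$-homology of the space obtained by attaching to the manifold the classifying space of the boundary groupoid. This gives a necessary and sufficient condition for the symbol map to be a Poincar\'e duality. An example shows that, without amenability, this classification of Fredholm operators can fail.}

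\tableofcontents

\section{Introduction}

This paper computes the group of stable homotopy classes of fully elliptic operators on an arbitrary amenable Lie manifold, and determines when the noncommutative symbol map is a Poincar\'e duality.

\smallskip The model is a theorem of Lescure \cite{Le}. For a conical pseudomanifold $Y$, the duality of \cite{DL1} between $Y$ and its noncommutative tangent space $T$ is the map
\begin{equation}\label{model}
K_0(Y)\overset{\simeq}{\longrightarrow}K_0(C^*(T)),\qquad [P]\longmapsto[\sigma(P)],
\end{equation}
where $P$ is a fully elliptic $b$-operator. Debord, Lescure and Rochon \cite{DLR}, building on \cite{DL2}, proved this for all stratified pseudomanifolds using the calculus of fibred corners. Zenobi \cite{Ze} observed that their proof applies to iterated edge metrics. The homotopy classifications of Savin \cite{Sa} and of Nazaikinskii, Savin and Sternin \cite{NSS1} lead to the same groups. For the $b$-calculus on a manifold with corners, one finds instead the $K$-homology of a dual manifold \cite{NSS2}.

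\smallskip Each of these results concerns a particular calculus. The general framework is that of a Lie manifold \cite{ALN}: a compact manifold with corners $M$ with a Lie groupoid $G$ which is the pair groupoid over the interior. In this setting Bohlen and Lescure \cite{BL} identify the group $\Ell(G)$ of fully elliptic operators with the $K$-theory of a tangent space $T_M$. What has been missing, to our knowledge, is the space on the left of (\ref{model}). Let $G_\partial$ be the restriction of $G$ to $\partial M$, let $BG_\partial$ be its classifying space, and put
$$X_G=M\cup_{\partial M}BG_\partial .$$
Our main result (Theorem \ref{main}) is an isomorphism
\begin{equation}\label{result}
K_*(X_G)\overset{\simeq}{\longrightarrow}K_*(C^*(T_M)).
\end{equation}
It holds when $G$ is amenable, and more generally when $G_\partial$ has the Haagerup property. Nothing is assumed about the orbits or the isotropy groups, and no twisting occurs. In short:

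\begin{center}
Fully elliptic operators are classified by the $K$-homology of $X_G$.
\end{center}

A map $q:M\to Y$ which is constant on the boundary orbits extends to $X_G$. We show that (\ref{model}) holds for $Y$ exactly when this extension is an isomorphism in $K$-homology (Theorem \ref{duality}). This is so for every amenable calculus with connected isotropy groups whose orbits are those of a stratification (Proposition \ref{stratified}). For other calculi no such $Y$ exists, and $X_G$ takes its place. We also obtain the $K$-theory of $C^*(G)$ and the obstruction to full ellipticity (Proposition \ref{index}).

\smallskip For amenable $G$, fully elliptic means Fredholm. One would like to classify the Fredholm operators of every Lie manifold by $K_0(X_G)$. Theorem \ref{counter} shows that this is false.

\smallskip The main tools are deformation groupoids and Tu's theorem \cite{Tu}. The proof enlarges $M$, near its boundary only, to a sequence of Lie manifolds which approximate $X_G$. Their tangent spaces all have the same $K$-theory, and in the limit this $K$-theory comes from the ordinary tangent bundle of the interior.

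\smallskip Several ideas come from earlier work. Monthubert and Nistor \cite{MN} embed a manifold with corners in a classifying manifold for the $b$-calculus. The description of assembly maps by adiabatic groupoids goes back to Connes \cite{Co}; see also \cite{CW,AS}. Theorem \ref{counter} adapts the ghost operators of \cite{HLS} and their warped cone versions \cite{DN,KSV}.

\subsection{Reviews and Notations}

Manifolds are Hausdorff and second countable, and may have corners. The interior of $U$ is denoted by $U^\circ$. A \emph{submersion} is a map which is locally a projection $O\times\RR^d\to O$. A \emph{collar} is an open neighbourhood of $\partial U$ homeomorphic to $\partial U\times[0,1)$. Every neighbourhood of $\partial U$ contains one.

\smallskip A \emph{Lie manifold} $(U,H)$ is a Hausdorff Lie groupoid $H\rightrightarrows U$, with $r$ and $s$ submersions, such that $H|_{U^\circ}=U^\circ\times U^\circ$. We do not require $U$ to be compact or the source fibres to be connected. We write $A_U$ for the Lie algebroid and $H_\partial=H|_{\partial U}$. Throughout, $(M,G)$ is a Lie manifold with $M$ compact and $\partial M\neq\emptyset$.

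\smallskip Groupoid $C^*$-algebras and crossed products are the full ones, unless they carry a subscript $r$, and $K^*(H)=K_*(C^*(H))$. Coefficient algebras are separable and may be $\ZZ/2$-graded, in which case $K_*$ means $KK_*(\CC,\cdot)$. The $K$-homology $K_*(X)$ of a space has compact supports and is invariant under weak equivalences. For a finite complex it is $KK_*(C(X),\CC)$.

\smallskip Let $H^{\ad}=A_U\times\{0\}\cup H\times(0,1]$ be the adiabatic groupoid. We use three of its restrictions:
\begin{align*}
\cG_U&=H^{\ad}\setminus(H_\partial\times\{1\}),\\
T_U&=A_U\times\{0\}\ \cup\ H_\partial\times(0,1),\\
R_U&=A_U|_{\partial U}\times\{0\}\ \cup\ H_\partial\times(0,1).
\end{align*}
The groupoid $T_U$ is the \emph{noncommutative tangent space}. There are exact sequences
\begin{gather}
0\to C^*(TU^\circ)\to C^*(T_U)\to C^*(R_U)\to0,\label{seq1}\\
0\to C^*(H_\partial\times(0,1))\to C^*(T_U)\to C^*(A_U)\to0.\label{seq2}
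\end{gather}

Let $\Psi(G)$ be the closure of the order $0$ pseudodifferential operators in the multiplier algebra of $C^*(G)$. It contains $\cK=C^*(M^\circ\times M^\circ)$. An operator between vector bundles is \emph{fully elliptic} if it is invertible modulo $\cK$. The group $\Ell(G)$ of stable homotopy classes of these operators is the relative $K$-group of $C(M)\to\Psi(G)/\cK$. Using instead the closure $\Psi_r(G)$ in the bounded operators on $L^2(M^\circ)$, we get the group $\Fred(G)$ of stable homotopy classes of Fredholm operators. The two groups coincide when $G$ is amenable.

\smallskip After a homotopy, a fully elliptic operator $P$ is unitary modulo $\cK$. Extend it to an order $0$ operator $\widetilde P$ on $G^{\ad}$, equal to $P$ at $t=1$, whose principal symbol does not depend on $t$. Then $\widetilde P$ is unitary modulo $C^*(\cG_M)$. Its restriction $\sigma(P)$ to $T_M$ is the \emph{noncommutative symbol} of $P$. By \cite[Section 2]{BL},
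\begin{equation}\label{BLiso}
\Ell(G)\overset{\simeq}{\longrightarrow}K^0(T_M),\qquad[P]\longmapsto[\sigma(P)].
\end{equation}
Amenability is a standing assumption in \cite{BL}, but the proof of (\ref{BLiso}) only uses exact sequences which always hold for the full algebras.

\smallskip A second countable locally compact Hausdorff groupoid $H$ with a Haar system has the \emph{Haagerup property} if it acts properly by isometries on a continuous field of affine Euclidean spaces. We use the following results of Tu \cite[Lemme 3.5, Th\'eor\`eme 9.3, Proposition 10.7]{Tu}. Amenable groupoids have the Haagerup property. If $H$ has it, then:
\begin{itemize}
\item[(T1)] there are a locally compact proper $H$-space $W$ and an $H\ltimes W$-algebra $\mathcal A$ such that the identity of $C_0(H^{(0)})$ factors through $\mathcal A$ in $KK^H$;
\item[(T2)] $C^*(H)\to C^*_r(H)$ is an isomorphism in $K$-theory, and $C^*(H)$ satisfies the universal coefficient theorem.
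\end{itemize}

\section{Quantization maps and equivalences of tangent spaces}

\subsection{The quantization map}

Let $(U,H)$ be a Lie manifold. By an \emph{invariant map} $q:U\to Y$ we mean a continuous map which is constant on each orbit contained in $\partial U$, where $Y$ is compact, metrizable and homotopy equivalent to a finite complex. Then $C(Y)$ acts on $C^*(T_U)$ by central multipliers, which gives a homomorphism
$$m_q:C(Y)\otimes C^*(T_U)\to C^*(T_U).$$
Let $e_0:C^*(\cG_U)\to C^*(T_U)$ be the restriction and $e_1:C^*(\cG_U)\to\cK$ the evaluation at $t=1$. The kernel of $e_0$ is contractible and $C(Y)$ is nuclear, so $e_0$ induces an isomorphism on $KK_*(C(Y),\cdot)$.

\begin{defn}
The quantization map $\Op_q:K^*(T_U)\to K_*(Y)$ is
$$\Op_q(\xi)=(e_1)_*(e_0)_*^{-1}(m_q)_*(1_{C(Y)}\otimes\xi).$$
\end{defn}

It is natural in $Y$ and compatible with inclusions of open subsets of $U$. The next statement is proved as in \cite{Le}.

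\begin{prop}\label{quant}
If $P$ is fully elliptic and $q:M\to Y$ is invariant, then $P$ defines a class $[P]\in K_0(Y)$, and $\Op_q[\sigma(P)]=[P]$.
\end{prop}

\begin{proof}
For $f\in C(Y)$, the commutator $[f\circ q,\widetilde P]$ lies in $C^*(G^{\ad})$. It vanishes over $\partial M\times\{1\}$, where $f\circ q$ is central, so it lies in $C^*(\cG_M)$. Hence $\widetilde P$ defines a class in $KK(C(Y),C^*(\cG_M))$. Its image under $e_0$ is $(m_q)_*(1\otimes[\sigma(P)])$, and its image under $e_1$ is $[P]$.
\end{proof}

If $N$ has no boundary, then $T_N=TN$. Suppose that $N$ is the interior of a compact manifold with boundary $\overline N$. The quantization map of $N\to\overline N$ is then the classical Poincar\'e isomorphism $K^*(TN)\to K_*(\overline N)=K_*(N)$, see \cite{CS,Ka}. By exhaustion we get, for every $N$ without boundary, an isomorphism
\begin{equation}\label{pd}
\pd_N:K_*(N)\to K^*(TN)\quad\text{such that}\quad\Op_q\circ\pd_N=q_* .
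\end{equation}
It is natural for open inclusions.

\subsection{Vector bundles over a Lie manifold}

Let $p:V\to U$ be a real vector bundle. The groupoid $p^*H=V\times_UH\times_UV$ makes $V$ a Lie manifold. Call a \emph{piece} any of the six sets $F\times I$, where $F$ is $U^\circ$ or $\partial U$, and $I$ is $\{0\}$, $(0,1)$ or $\{1\}$. Let $\Lambda\subset U\times[0,1]$ be a locally closed union of pieces, and let $\Lambda_V$ be its preimage in $V\times[0,1]$. All the groupoids below have a natural homomorphism to $H$. We use it to pull back an $H$-algebra $\cB$, without changing the notation.

\begin{prop}\label{thom}
There are isomorphisms
$$p_!:K_*\big(\cB\rtimes(p^*H)^{\ad}|_{\Lambda_V}\big)\longrightarrow K_*\big(\cB\rtimes H^{\ad}|_\Lambda\big).$$
They are natural in $\cB$ and for open subsets of $U$, and they commute with the long exact sequences in $\Lambda$ and in $\cB$. Moreover $\Op_q\circ p_!=\Op_{q\circ p}$ for every invariant map $q$. If $\partial U=\emptyset$, then $p_!\circ\pd_V=\pd_U\circ p_*$.
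\end{prop}

\begin{proof}
We use the standard double deformation $\cH=(p^*(H^{\ad}))^{\ad}$, with unit space $V\times[0,1]_t\times[0,1]_u$. It has the following restrictions:
\begin{itemize}
\item over $t>0$, the product of $(p^*H)^{\ad}$ with $(0,1]_t$;
\item over $u>0$, the product of $p^*(H^{\ad})$ with $(0,1]_u$;
\item over $u=0$, a vector bundle, isomorphic to $A_V\times[0,1]_t$;
\item over $t=0$, the groupoid $(p^*A_U)^{\ad}$.
\end{itemize}
Let $\cH_\Lambda$ be its restriction to the set where $(p(v),tu)\in\Lambda$. Evaluation at $t=1$ and at $u=1$ gives surjections
$$\cB\rtimes(p^*H)^{\ad}|_{\Lambda_V}\longleftarrow\cB\rtimes\cH_\Lambda\longrightarrow\cB\rtimes p^*(H^{\ad}|_\Lambda).$$
We claim that both are isomorphisms in $K$-theory. By the five lemma we may assume that $\Lambda$ is a piece $F\times I$.

If $I=\{1\}$, both maps are the identity. If $I=(0,1)$, the parameters $(t,u)$ range over $(0,1]^2\setminus\{(1,1)\}$. Each kernel is then a tensor product with $C_0((0,1)\times(0,1])$, so it is contractible.

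If $I=\{0\}$, the parameters satisfy $tu=0$. The first kernel is an extension of the contractible algebras which live over $\{u=0,t<1\}$ and $\{t=0,u>0\}$. The second is an extension of the contractible algebra over $\{u=0,t>0\}$ and of the algebra over $\{t=0,u<1\}$. This last one is a $C_0(U)$-algebra. Over an open set where $V$ is trivial of rank $n$, it is a tensor product with $C^*((\RR^n\times\RR^n)^{\ad}|_{[0,1)})$, which is $KK$-contractible by Bott periodicity. Finitely many such open sets cover $U$, and the claim follows by Mayer--Vietoris.

The groupoid $p^*(H^{\ad}|_\Lambda)$ is Morita equivalent to $H^{\ad}|_\Lambda$. This defines $p_!$. The naturality statements hold because only restriction maps and this Morita equivalence are involved.

Now let $\Lambda$ be the unit space of $T_U$ and $\Lambda'$ that of $\cG_U$. The map $q\circ p$ is constant on the orbits of $\cH_\Lambda$, and the kernel of $C^*(\cH_{\Lambda'})\to C^*(\cH_\Lambda)$ is the contractible algebra $\cK\otimes C_0((0,1]^2)$. So the formula for the quantization map makes sense on $K^*(\cH_\Lambda)$, with $e_1$ replaced by evaluation at $t=u=1$. The resulting map factors through restriction to $t=1$ as $\Op_{q\circ p}$, and through restriction to $u=1$ as $\Op_q$. Hence $\Op_q\circ p_!=\Op_{q\circ p}$.

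For the last assertion, exhaustion reduces us to the case where $U$ is the interior of a compact manifold $\overline U$. We then take $q:U\to\overline U$ and use (\ref{pd}).
\end{proof}

\section{The space $X_G$ and its approximation by Lie manifolds}

\subsection{The classifying space of the boundary groupoid}

A principal $G$-bundle $\pi:Z\to U$ carries a left action of $G$ along an \emph{anchor} $a:Z\to M$. The trivial bundle is $G$ itself, with $\pi=s$ and $a=r$. We write $Z_x=a^{-1}(x)$. The double mapping cylinder of two maps is denoted by $\Cyl(\cdot\leftarrow\cdot\to\cdot)$.

We use Milnor's model for $BG_\partial$. Start with the trivial bundle $E_0=G_\partial\to B_0=\partial M$, and let $E_{k+1}$ be the fibrewise join
$$E_{k+1}=\Cyl(E_k\leftarrow E_k\times_MG_\partial\to G_\partial).$$
Its base is $B_{k+1}=\Cyl(B_k\leftarrow E_k\to\partial M)$, where the two maps are $\pi$ and $a$. Then $BG_\partial=\bigcup_kB_k$. This space is weakly equivalent to the fat realization of the nerve of $G_\partial$ \cite{Se}.

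\begin{defn}
We set $X_k=M\cup_{\partial M}B_k$ and $X_G=\bigcup_kX_k$.
\end{defn}

If $q:M\to Y$ is invariant, the maps $q\circ a:E_k\to Y$ descend to $B_k$. They define a canonical extension $\widehat q:X_G\to Y$ of $q$.

\subsection{Construction of the approximating manifolds}

Call a smooth principal $G$-bundle $Z\to U$ \emph{regular} if its anchor is a submersion. Then
$$G_U=G\backslash(Z\times_MZ)$$
is a Hausdorff Lie groupoid over $U$. Since $G$ is the pair groupoid over $M^\circ$, we have $Z^\circ=M^\circ\times U^\circ$, so $(U,G_U)$ is a Lie manifold. The pull-back of $Z$ by a submersion $p$ is regular, and its groupoid is $p^*G_U$.

\begin{prop}\label{tower}
There are regular bundles $Z_k\to U_k$, starting with $G\to M$, together with vector bundles $p_k:V_k\to U_k$ and open embeddings $j_k:V_k\to U_{k+1}$ such that $j_k^*Z_{k+1}=p_k^*Z_k$. They have the following properties.
\begin{enumerate}
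\item The map $(j_k)_*:K^*(T_{V_k})\to K^*(T_{U_{k+1}})$ is an isomorphism.
\item For $x\in\partial M$, the inclusion $(p_k^*Z_k)_x\to(Z_{k+1})_x$ is null-homotopic.
\item There are weak equivalences $c_k:U_k\to X_k$ with $c_0=\mathrm{id}$ and $c_{k+1}j_k=c_kp_k$. Over $\partial U_k$, the map $c_k$ is covered by a bundle map $\theta_k:\partial Z_k\to E_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction. We also require that $\theta_k$ be a weak equivalence after every base change $Q\to\partial M$ with $Q$ locally compact. Write $Z\to U$ for $Z_k\to U_k$.

\smallskip\emph{Construction.} Choose a collar $C\subset M$, and a collar $S\subset Z$ contained in $a^{-1}(C)$. We have submersions $\pi:S\to U$ and $a:S\to C$, and a canonical isomorphism of bundles $\pi^*Z\simeq a^*G$. We shall thicken $\Cyl(U\leftarrow S\to C)$ to a manifold.

Embed $S$ properly in some $\RR^m$. Choose vector bundles $V'\to U$ and $V''\to C$, each with a trivial summand $\RR^m$, such that $V'\oplus TU$ and $V''\oplus TC$ are trivial. Then $S$ embeds fibrewise in $V'$ and in $V''$. Fibrewise tubular neighbourhoods give open embeddings $\nu'\to V'$ over $U$ and $\nu''\to V''$ over $C$, where $\nu'$ and $\nu''$ are vector bundles on $S$. Both $\nu'\oplus TS$ and $\nu''\oplus TS$ are trivial. After adding trivial summands to $V'$ and $V''$, we may therefore assume that $\nu'=\nu''=\nu$.

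Let $U_{k+1}$ be obtained by gluing
$$O_1=V'\times(-\infty,-1),\qquad O_2=\nu\times(-2,2),\qquad O_3=V''\times(1,\infty)$$
along $\nu\times(-2,-1)$ and $\nu\times(1,2)$. This manifold is Hausdorff. Indeed, the real coordinate is continuous on it, and two points with the same real coordinate lie in a common $O_i$. The pull-backs of $Z$ to $O_1$, of $\pi^*Z\simeq a^*G$ to $O_2$, and of $G$ to $O_3$ glue to a regular bundle $Z_{k+1}$. We take $V_k=O_1\simeq V'\oplus\RR$.

\smallskip\emph{Property 1.} We use (\ref{seq2}). The anchor of $Z$ is onto, so $\partial V_k$ meets every boundary orbit of $U_{k+1}$. On the ideals, $j_k$ is therefore a Morita equivalence.

The complement of $V_k$ is the disjoint union of the closed set $\nu\times[-1,1]$ and the open set $O_3$. Since $S$ and $C$ are collars, each of these two sets is homeomorphic to a product with $[0,1)$. The algebroid over each of them has zero $K$-theory, so $K^*(A_{V_k})\simeq K^*(A_{U_{k+1}})$. The five lemma gives the result.

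\smallskip\emph{Property 2.} We have $\partial S=\partial Z$. So, up to the real factors, the parts of $(Z_{k+1})_x$ over $O_1$, $O_2$ and $O_3$ are vector bundles over $Z_x$, $Z_x\times r^{-1}(x)$ and $r^{-1}(x)$. The first part deforms into the second along $z\mapsto(z,x)$. From there it deforms into a single fibre of the third, which is contractible.

\smallskip\emph{Property 3.} Project the three vector bundles to their bases, and collapse the real coordinate outside $[-1,1]$. This gives a map
$$\kappa:U_{k+1}\to\Cyl(U\leftarrow S\to C).$$
Over the two usual open halves of the cylinder, and over their intersection, $\kappa$ is a weak equivalence. Hence it is a weak equivalence. Over the boundary it is covered by a bundle map
$$\partial Z_{k+1}\to\Cyl(\partial Z\leftarrow\partial Z\times_MG_\partial\to G_\partial),$$
which for the same reason is a weak equivalence after every base change. Let $\theta_{k+1}$ be its composite with the map to $E_{k+1}$ induced by $\theta_k$. The induction hypothesis, applied to $Q$ and to $G_\partial\times_MQ$, shows that $\theta_{k+1}$ has the required property.

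Since $S$ and $C$ are collars, $\Cyl(U\leftarrow S\to C)$ deformation retracts onto $\Cyl(U\leftarrow\partial Z\to\partial M)$. The maps $c_k$ and $\theta_k$ give a weak equivalence from this subspace to $\Cyl(X_k\leftarrow E_k\to\partial M)=X_{k+1}$. Let $c_{k+1}$ be the composite of $\kappa$, the retraction and this map. It equals $c_kp_k$ on $V_k$, and it is covered by $\theta_{k+1}$ over the boundary.
\end{proof}

We fix such a sequence, and we write $\beta_k=(j_k)_*\circ(p_k)_!^{-1}$ for the maps from stage $k$ to stage $k+1$, on any of the groups of Proposition \ref{thom}.

\section{$K$-theory of the boundary groupoid}

\subsection{Proper actions}

\begin{lem}\label{torsion}
The isotropy groups of $G$ have no nontrivial compact subgroup.
\end{lem}

\begin{proof}
They are Lie groups, so it is enough to exclude torsion. Suppose that $g^n$ is a unit, with $n\ge2$. The composable $n$-tuples of $G$ whose product is a unit form a manifold with corners $N$, whose interior is $(M^\circ)^n$. The group $\ZZ/n$ acts smoothly on $N$ by cyclic permutations and fixes $(g,\dots,g)$.

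By averaging, $N$ has an invariant vector field which points strictly inward along the boundary. Its flow shows that $(g,\dots,g)$ is a limit of interior fixed points. An interior fixed point is a tuple of units. The units are closed because $G$ is Hausdorff, so $g$ is a unit.
\end{proof}

Every proper action of $G_\partial$ is therefore free. We next adapt the slice argument of Palais \cite{Pa}.

\begin{lem}\label{slice}
A locally compact proper $G_\partial$-space $W$ is covered by invariant open sets of the form $G\times_MS$, where $S$ is a locally compact space over $\partial M$.
\end{lem}

\begin{proof}
Let $w\in W$ lie over $x$. Its orbit is a closed copy of $s^{-1}(x)$. Choose $\psi\in C_c(W,\RR^{\dim M})$ whose restriction to this orbit is a chart near $w$. For $f\in C_c^\infty(G)$ put
$$\varphi(w')=\int f(\gamma)\,\psi(\gamma w')\,d\gamma,$$
using a smooth right Haar system. The function $\gamma\mapsto\varphi(\gamma w')$ is smooth, and its derivatives are continuous in $(\gamma,w')$. If $f$ is far enough along an approximate unit, then $\gamma\mapsto\varphi(\gamma w)$ has invertible differential at the unit $x$.

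Apply the implicit function theorem with parameters. It gives neighbourhoods $\Omega$ of $x$ in $G$ and $O$ of $w$ with the following property: for $w'\in O$, the equation $\varphi(\gamma w')=\varphi(w)$ has exactly one solution $\gamma\in\Omega$, and this solution is continuous in $w'$. The action is free and proper, so after shrinking $O$ every $\gamma$ with $\gamma O\cap O\ne\emptyset$ lies in $\Omega$.

Put $S=O\cap\varphi^{-1}(\varphi(w))$. Uniqueness of the solution shows that $G\times_MS\to W$ is injective. Its existence and continuity show that this map is open.
\end{proof}

\subsection{A vanishing result}

A $G_\partial$-algebra $\cB$ gives, for each regular bundle $Z\to U$, a $G_U$-algebra $\cB_U$ supported on $\partial U$. Its fibre at $\pi(z)$ is the fibre of $\cB$ at $a(z)$. Using the maps $\beta_k$, we set
$$L(\cB)=\varinjlim_kK_*(\cB_{U_k}\rtimes R_{U_k}).$$
Full crossed products are exact, so $L$ has long exact sequences. It commutes with increasing unions of ideals. By the pull-back and descent constructions of Le Gall \cite{LG}, it is a functor on the category $KK^{G_\partial}$. Here we use that the $\beta_k$ are built from restrictions, open inclusions and Morita equivalences, which commute with descent.

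\begin{prop}\label{vanish}
If $G_\partial$ has the Haagerup property, then $\varinjlim K^*(R_{U_k})=0$.
\end{prop}

\begin{proof}
The group in question is $L(C(\partial M))$. By (T1) it is a direct summand of $L(\mathcal A)$ for a proper algebra $\mathcal A$. We show in three steps that $L$ vanishes on proper algebras.

For a $C(\partial M)$-algebra $\cB_0$, let $\Ind\cB_0$ be the algebra $s^*\cB_0$ over $G_\partial$, with the action by left translations. Then $(\Ind\cB_0)_U=a^*\cB_0$, on which $G_U$ acts through its action on $Z$. The action groupoid $G_U\ltimes Z$ is $Z\times_MZ$, and forming action groupoids commutes with the adiabatic construction. Therefore
\begin{equation}\label{induced}
(\Ind\cB_0)_U\rtimes R_U=\cB_0\otimes_{C(\partial M)}C^*\big((\partial Z\times_M\partial Z)^{\ad}|_{[0,1)}\big).
\end{equation}
The same identification holds for the double deformations which define $p_!$.

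\smallskip\emph{Step 1: $L(\Ind\cB_0)=0$ if $\cB_0$ is supported at one point $x$.}
Put $N_k=(Z_k)_x$, a nonempty manifold without boundary. The algebra (\ref{induced}) is $\cB_0\otimes\mathcal P_k$, where $\mathcal P_k=C^*((N_k\times N_k)^{\ad}|_{[0,1)})$. The maps $\beta_k$ are those of the pair groupoids of the $N_k$, tensored with $\cB_0$. We have exact sequences
$$0\to C_0(0,1)\otimes\cK\to\mathcal P_k\to C^*(TN_k)\to0 .$$
The connecting map is the analytic index. By (\ref{pd}) it is, up to sign, the map $K_*(N_k)\to K_*(\mathrm{pt})$.

By Proposition \ref{thom}, $\beta_k$ acts on $K_*(N_k)$ through the zero section followed by $j_k$. This map is null-homotopic by Proposition \ref{tower}. So $\varinjlim K_*(N_k)=K_*(\mathrm{pt})$, the connecting map becomes bijective in the limit, and $\varinjlim K_*(\mathcal P_k)=0$. The $\mathcal P_k$ and the algebras of the double deformations are of type I. The K\"unneth theorem therefore gives $\varinjlim K_*(\cB_0\otimes\mathcal P_k)=0$.

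\smallskip\emph{Step 2: $L(\Ind\cB_0)=0$ for every $\cB_0$.}
We use a standard bisection argument; compare \cite{Da}. Embed $\partial M$ in a cube of finite dimension. For a closed box $Q$ in this cube, put $\ell(Q)=L(\Ind(\cB_0|_Q))$. The groups $\ell(Q)$ satisfy Mayer--Vietoris, and $\ell(\bigcap Q_n)=\varinjlim\ell(Q_n)$ for decreasing sequences.

We prove $\ell(Q)=0$ by induction on $\dim Q$, the case of a point being Step 1. Suppose that $\xi\in\ell(Q)$ is nonzero. Cut a longest side of $Q$ in half. The intersection of the two halves has smaller dimension, so $\xi$ is nonzero on one of them. Repeating this, we find boxes shrinking to a point on all of which $\xi$ is nonzero. Then $\xi$ is nonzero at that point, which is a contradiction.

\smallskip\emph{Step 3: $L(\mathcal A)=0$ if $\mathcal A$ is a $G_\partial\ltimes W$-algebra with $W$ proper.}
Cover $W$ by countably many sets $W_i=G\times_MS_i$, as in Lemma \ref{slice}. The restriction of $\mathcal A$ to $W_i\setminus(W_1\cup\dots\cup W_{i-1})$ is induced from its restriction to a closed subset of $S_i$. By Step 2, $L$ vanishes on it. By the long exact sequences, $L$ vanishes on the ideal of $\mathcal A$ over $W_1\cup\dots\cup W_i$ for every $i$. Passing to the union gives $L(\mathcal A)=0$.
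\end{proof}

\section{Poincar\'e dual of noncommutative symbols}

\subsection{Classification of fully elliptic operators}

\begin{thm}\label{main}
There is a homomorphism $\mu:K_*(X_G)\to K^*(T_M)$ such that
$$\Op_q\circ\mu=\widehat q_*$$
for every invariant map $q:M\to Y$. If $G_\partial$ has the Haagerup property, in particular if $G$ is amenable, then $\mu$ is an isomorphism. In that case
$$\Ell(G)\simeq K_0(X_G).$$
\end{thm}

\begin{rems}
\begin{enumerate}
\item The proof that $\mu$ exists and is bijective uses only the compactness of $\partial M$. It applies, with the formula for $\Op_q\circ\mu$, when $M$ is replaced by a collar.
\item The map $\mu$ is built from the choices made in Proposition \ref{tower}. The theorem holds for every choice. We do not prove that $\mu$ is independent of them, although this follows whenever some $\Op_q$ is injective.
\item For any $G$, the proof shows that $\mu$ is bijective exactly when $\varinjlim K^*(R_{U_k})=0$. This is a geometric form of the Baum--Connes property for $C^*(G_\partial)$. We leave open whether it always holds.
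\end{enumerate}
\end{rems}

\begin{proof}
The maps $\beta_k$ commute with the long exact sequences of (\ref{seq1}):
$$\cdots\to K^*(TU_k^\circ)\to K^*(T_{U_k})\to K^*(R_{U_k})\to\cdots$$
On the middle terms they are isomorphisms, by Propositions \ref{thom} and \ref{tower}. So the limit of these terms is $K^*(T_M)$.

On the left, (\ref{pd}) and $c_k$ give isomorphisms
$$K^*(TU_k^\circ)\simeq K_*(U_k^\circ)=K_*(U_k)\simeq K_*(X_k).$$
Since $p_!$ corresponds to $p_*$ and $c_{k+1}j_k=c_kp_k$, they turn $\beta_k$ into the map induced by $X_k\subset X_{k+1}$. In the limit we obtain an exact sequence, which defines $\mu$:
$$\cdots\to K_*(X_G)\overset{\mu}{\longrightarrow}K^*(T_M)\to\varinjlim K^*(R_{U_k})\to\cdots$$
Under the Haagerup hypothesis, the third term vanishes by Proposition \ref{vanish}. The statement on $\Ell(G)$ follows from (\ref{BLiso}).

Finally let $q$ be invariant, and put $q_k=\widehat q\circ c_k:U_k\to Y$. Since $\theta_k$ is a bundle map, $q_k\circ\pi=q\circ a$ on $\partial Z_k$. Hence $q_k$ is invariant for $G_{U_k}$. We have $q_0=q$ and $q_{k+1}j_k=q_kp_k$, so Proposition \ref{thom} gives $\Op_{q_{k+1}}\circ\beta_k=\Op_{q_k}$. On the image of $K_*(U_k^\circ)$, the map $\Op_{q_k}$ is $(q_k)_*$ by (\ref{pd}). This proves $\Op_q\circ\mu=\widehat q_*$.
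\end{proof}

\subsection{When the symbol map is a Poincar\'e duality}

Let $G$ be amenable. Then $C^*(T_M)$ is nuclear, so $e_0$ is a $KK$-equivalence. An invariant map $q:M\to Y$ has a Dirac element
$$D_q=[m_q]\otimes[e_0]^{-1}\otimes[e_1]\in KK(C(Y)\otimes C^*(T_M),\CC).$$
We say that $D_q$ is a \emph{Poincar\'e duality} if the product with $D_q$ is an isomorphism
$$KK(\cB,C^*(T_M)\otimes\cB')\to KK(\cB\otimes C(Y),\cB')$$
for all separable $\cB$ and $\cB'$.

\begin{thm}\label{duality}
Let $G$ be amenable and let $q:M\to Y$ be invariant. Then $D_q$ is a Poincar\'e duality if and only if $\widehat q_*:K_*(X_G)\to K_*(Y)$ is bijective. In that case every class in $K_0(Y)$ is the class of a fully elliptic operator, and the duality isomorphism $K_0(Y)\to K^0(T_M)$ is
$$[P]\longmapsto[\sigma(P)].$$
\end{thm}

\begin{proof}
Since $Y$ is homotopy equivalent to a finite complex, $C(Y)$ has a Spanier--Whitehead dual $C(Y)^\vee$ in the bootstrap class. The element $D_q$ corresponds to a class $\delta\in KK(C^*(T_M),C(Y)^\vee)$, and it is a duality exactly when $\delta$ is invertible. On $K$-theory, $\delta$ induces $\Op_q$.

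The groupoid $T_M$ is amenable, so $C^*(T_M)$ satisfies the universal coefficient theorem by (T2). Thus $\delta$ is invertible if and only if $\Op_q$ is bijective. By Theorem \ref{main}, this means that $\widehat q_*$ is bijective. The last assertion follows from (\ref{BLiso}) and Proposition \ref{quant}.
\end{proof}

Suppose now that $M$ is a manifold with fibred corners in the sense of \cite{DLR}. Its boundary hypersurfaces are partially ordered and carry compatible fibrations $\pi_i:\partial_iM\to Y_i$. Collapsing the fibres gives a map $q:M\to Y$ onto a stratified pseudomanifold.

\begin{prop}\label{stratified}
Assume that the isotropy groups of $G$ are connected. Assume also that the orbit of each $x\in\partial M$ is the interior of the fibre of $\pi_i$ through $x$, where $\partial_iM$ is the largest hypersurface containing $x$. Then $\widehat q_*$ is bijective.
\end{prop}

\begin{proof}
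The faces of $M$ are saturated. For a union of faces $F$, write $B(F)$ for the fat realization of the nerve of $G|_F$. The spaces of this nerve are unions of faces in those of the nerve of $G$. So $F\mapsto K_*(B(F))$ satisfies excision and Mayer--Vietoris.

First let $F$ be an intersection of hypersurfaces, the largest being $\partial_iM$. The spaces of the nerve are then manifolds with corners, so $B(F^\circ)\to B(F)$ is a weak equivalence. The map $G|_{F^\circ}\to F^\circ\times_{Y_i}F^\circ$ is a surjective submersion whose fibres are diffeomorphic to isotropy groups. These groups are connected, so they are contractible by Lemma \ref{torsion}. The induced maps between the spaces of the nerves are also surjective submersions with contractible fibres, hence weak equivalences \cite{Me}. The realization of the nerve of $F^\circ\times_{Y_i}F^\circ$ is weakly equivalent to $\pi_i(F^\circ)$ \cite{Se}. Thus $B(F)\to\pi_i(F)$ is a weak equivalence.

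Number the hypersurfaces compatibly with their order, and put $F_i=\partial_1M\cup\dots\cup\partial_iM$. The set $\partial_iM\cap F_{i-1}$ is the union of the preimages under $\pi_i$ of the hypersurfaces of $Y_i$. By Mayer--Vietoris, $K_*(B(\partial_iM\cap F_{i-1}))\simeq K_*(\partial Y_i)$. Therefore
$$K_*(B(F_i),B(F_{i-1}))\simeq K_*(Y_i,\partial Y_i)\simeq K_*(q(F_i),q(F_{i-1})).$$
By induction $K_*(BG_\partial)\simeq K_*(q(\partial M))$. Since $Y=M\cup_{\partial M}q(\partial M)$, the five lemma gives the result.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Theorem \ref{duality} and Proposition \ref{stratified} give the dualities of \cite{Le,DLR,Ze}, for the tangent space $T_M$. The hypotheses involve only amenability, the orbits and the isotropy groups. They allow, for instance, any amenable Hausdorff groupoid with these orbits and with connected isotropy groups which integrates the quasi-fibred boundary vector fields of \cite{KR}.
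\item Let $M$ be a solid torus, with the foliated cusp structure of \cite{Ro} for a Kronecker foliation of its boundary. Then $G_\partial=\RR^3\ltimes\mathbb T^2$ and $X_G\simeq M$, so $K^0(T_M)\simeq K^1(T_M)\simeq\ZZ$. An invariant map $q$ is constant on $\partial M$, so it kills $K_1(M)$. Hence no $D_q$ is a Poincar\'e duality.
\end{enumerate}
\end{rems}

\subsection{Index map}

\begin{prop}\label{index}
Assume that $G_\partial$ has the Haagerup property.
\begin{enumerate}
\item The index of a fully elliptic operator $P$ is the image of $\mu^{-1}[\sigma(P)]$ under $K_0(X_G)\to K_0(\mathrm{pt})=\ZZ$.
\item A class in $K_0(M,\partial M)$ is represented by a fully elliptic operator if and only if its boundary, an element of $K_1(\partial M)$, vanishes in $K_1(BG_\partial)$.
\item $K^*(G_\partial)\simeq K_{*+1}(BG_\partial)$ and $K^*(G)\simeq\widetilde K_{*+1}(BG_\partial)$.
\end{enumerate}
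\end{prop}

\begin{proof}
For 1, apply Theorem \ref{main} and Proposition \ref{quant} with $Y$ a point.

For 2, apply them with $Y=M/\partial M$. The classes of fully elliptic operators form the image of $K_0(X_G)$ in $K_0(X_G,BG_\partial)=K_0(M,\partial M)$. This image is the kernel of the boundary map to $K_1(BG_\partial)$.

For 3, apply Theorem \ref{main} to a collar $C$. The space $C\cup_{\partial M}BG_\partial$ retracts onto $BG_\partial$. Since $K^*(A_C)=0$, the sequence (\ref{seq2}) gives $K^*(T_C)\simeq K^{*+1}(G_\partial)$. This proves the first isomorphism. The connecting map of
$$0\to\cK\to C^*(G)\to C^*(G_\partial)\to0$$
is, up to sign, the quantization map of $C\to\mathrm{pt}$. So it corresponds to the surjection $K_0(BG_\partial)\to\ZZ$, and the second isomorphism follows.
\end{proof}

For the $b$-calculus on a manifold with corners, a description of $K^*(G)$ as the reduced $K$-homology of a complex was obtained by Schick and Vel\'asquez \cite{SV}.

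\section{Fredholm operators without amenability}

For amenable $G$, Theorem \ref{main} gives $\Fred(G)\simeq K_0(X_G)$. Here amenability cannot be removed, or even weakened to the Haagerup property of $G_\partial$.

\begin{thm}\label{counter}
There is a compact Lie manifold $(M,G)$, with connected source fibres, such that $G_\partial$ has the Haagerup property and:
\begin{enumerate}
\item some Fredholm operator $P\in1+C^*_r(G)$ has index $1$, although its image in $1+C^*_r(G_\partial)$ is the identity;
\item the groups $\Fred(G)$ and $K_0(X_G)$ are not isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
We first give an example whose source fibres are not all connected.

\smallskip\emph{The groupoid.} Let $\Gamma\subset SU(2)$ be freely generated by two matrices $g_1,g_2$ with algebraic entries. It acts on $\RR^4=\CC^2$, and freely on $S^3$. Put
$$w=\tfrac12+\tfrac18(g_1+g_1^{-1}+g_2+g_2^{-1}).$$
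By Bourgain and Gamburd \cite{BG}, the action on $L^2(S^3)$ has a spectral gap. So $w^n$ converges in norm to the projection $p_0$ onto the constants. On $\ell^2(\Gamma)$ we have $\|w\|<1$, because $\Gamma$ is not amenable.

Let $M$ be the radial compactification of $\RR^4$, on which $\Delta=\RR^4\rtimes\Gamma$ acts smoothly. Let $G$ be the quotient of $\Delta\ltimes M$ by the isotropy at interior points. It is obtained by gluing the copies $\RR^4\times\{\gamma\}\times M$ along their interiors, each identified with $\RR^4\times\RR^4$ by $(r,s)$. Two distinct arrows either lie in a common copy or are separated by $(r,s)$, since $\Gamma$ acts freely on $S^3$. So $G$ is Hausdorff, and $(M,G)$ is a Lie manifold. As $M^\circ$ is dense, $C^*_r(G)$ acts faithfully on $L^2(\RR^4)$. The elements of $\Gamma$ act as multipliers.

We have $G_\partial=\Delta\ltimes S^3$. The group $\Delta$ has the Haagerup property, since it acts properly on the product of $\RR^4$ with a Hilbert space on which $\Gamma$ acts properly. Hence so does $G_\partial$. The space $BG_\partial$ is equivalent to an $S^3$-bundle over a wedge of two circles, so $K_0(X_G)$ is finitely generated.

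\smallskip\emph{The operator.} Use polar coordinates $x=\rho\theta$ to identify $L^2(\RR^4)$ with $L^2(\RR_+)\otimes L^2(S^3)$. Choose $f\in C_c^\infty(\RR)$ such that the Wiener--Hopf operator $1+W_f$ on $L^2(\RR_+)$ is Fredholm of index $1$. Let $\chi$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\psi\in C_c([0,1))$ be nonnegative with $\psi(0)>0$, and put $n_\rho=\int_{S^3}\psi(\rho\,d(\theta,\theta'))\,d\theta'$. Let $b$ be the operator whose kernel for $d\rho'\,d\theta'$ is
$$\chi(\rho)\,f(\rho-\rho')\,\chi(\rho')\;n_\rho^{-1}\,\psi(\rho\,d(\theta,\theta')).$$
Its kernel for Lebesgue measure is this function times $(\rho\rho')^{-3/2}$, and it vanishes when $|x-x'|$ is large. The quantity $\rho^3n_\rho$ has a positive limit at infinity. If $x'\to\theta\in\partial M$ and $x-x'\to v$, then $\rho-\rho'$ tends to $v\cdot\theta$, and the argument of $\psi$ tends to $|v-(v\cdot\theta)\theta|$. So this kernel extends to an element of $C_c(\RR^4\times\{1\}\times M)$, and $b\in C^*_r(G)$.

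By the choice of $n_\rho$, the elements $bw^n\in C^*_r(G)$ converge in norm to
$$b\,(1\otimes p_0)=\chi W_f\chi\otimes p_0 .$$
Put $P=1+\chi W_f\chi\otimes p_0$. Since $\chi W_f\chi-W_f$ is compact, $P$ is Fredholm of index $1$. In $C^*_r(G_\partial)=C(S^3)\rtimes_r\Delta$, the image of $bw^n$ has norm at most $\|b\|\,\|w\|_{\ell^2(\Gamma)}^n$, which tends to $0$. This proves 1.

\smallskip\emph{The groups.} Let $J$ be the kernel of $C^*_r(G)\to C^*_r(G_\partial)$, and consider
$$\Psi(G)/\cK\to\Psi_r(G)/\cK\to\Psi_r(G)/J .$$
The first and last algebras are extensions of the algebra of principal symbols by $C^*(G_\partial)$ and by $C^*_r(G_\partial)$. By (T2), the composite is an isomorphism in $K$-theory. It therefore induces an isomorphism of the $K$-groups relative to $C(M)$. With Theorem \ref{main}, this gives
$$\Fred(G)\simeq K_0(X_G)\oplus N,$$
where $N$ is the kernel of the map induced by the second arrow. The class of $P$ lies in $N$, and it has infinite order because its index is $1$. So $\Fred(G)$ has larger rank than $K_0(X_G)$. This proves 2.

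\smallskip\emph{Connected source fibres.} Let $\Sigma$ be a closed surface of genus $2$, with a connected $\Gamma$-covering $\widetilde\Sigma$. The group $\Gamma$ acts on $G$ by right translations, and
$$Z=\widetilde\Sigma\times_\Gamma G\longrightarrow U=\widetilde\Sigma\times_\Gamma M$$
is a regular bundle over a compact manifold. The source fibres of $G_U$ are the manifolds $Z_x$. They are $U^\circ$ and $\widetilde\Sigma\times\RR^4$, which are connected. The boundary groupoid is Morita equivalent to $G_\partial$, so it has the Haagerup property and an equivalent classifying space.

Over a small disc $D\subset\Sigma$, the groupoid $G_U$ is $(D\times D)\times G$. If $e$ is a rank one projection on $L^2(D)$, then $1+e\otimes(P-1)$ satisfies 1 for $(U,G_U)$. Statement 2 follows as before.
\end{proof}

\end{document}
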